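\documentclass{amsart}

\usepackage{amssymb}
\usepackage[pdfstartview=FitH]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{fact}{Fact}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}

\numberwithin{equation}{section}

\title[Triple systems with given matching number]{A short proof of the
  Erd\H{o}s Matching Conjecture for triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short, self-contained proof of Frankl's theorem that for all
  $s$ and all $n\geq 3s+2$ the largest $3$-uniform hypergraph with $n$
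  vertices and matching number $s$ has
  \[
  \max\Bigl\{\binom{3s+2}{3},\,\binom{n}{3}-\binom{n-s}{3}\Bigr\}
  \]
  edges. The proof rests on three local inequalities, none of which
  involves $n$ or $s$.
\end{abstract}

\maketitle

\section{Introduction}

Write $[n]=\{1,\dots,n\}$. A matching is a collection of pairwise disjoint
sets, and $\nu(\cF)$ denotes the size of a largest matching in the family
$\cF$. For $n\geq ks+k-1$ both of the $k$-graphs
\[
\cA_k=\binom{[ks+k-1]}{k},\qquad
\cA_1(n)=\biggl\{F\in\binom{[n]}{k}:F\cap[s]\neq\emptyset\biggr\}
\]
have matching number $s$. Erd\H{o}s predicted that one of them is always a
largest such $k$-graph.

\begin{conjecture}[Matching Conjecture, \cite{E}]
  Let $n\geq ks+k-1$. Every $\cF\subset\binom{[n]}{k}$ with
  $\nu(\cF)\leq s$ has at most $\max\{|\cA_k|,|\cA_1(n)|\}$ edges.
\end{conjecture}

The case $k=2$ is due to Erd\H{o}s and Gallai~\cite{EG}, and the case $s=1$
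to Erd\H{o}s, Ko and Rado~\cite{EKR}. Erd\H{o}s~\cite{E} settled the range
where $n$ is large in terms of $k$ and $s$. Among recent preprints, Hou, Hu
and Liu~\cite{HHL} treat $k=4$, $s\geq 6004$ with the help of a computer,
and Chi, Sun and Wang~\cite{CSW} treat every fixed $k$ for sufficiently
large $s$.

For $k=3$ the conjecture was proved by Frankl, R\"odl and
Ruci\'nski~\cite{FRR12} for $n\geq4(s+1)$, by \L uczak and
Mieczkowska~\cite{LM} for large $s$, and in full by Frankl~\cite{F17}.
Frankl, R\"odl and Ruci\'nski~\cite{FRR17} later found a simpler version of
that proof, valid for $s\geq33$. Here we give a much shorter argument, which
covers every $s$.

\begin{theorem}[Frankl~\cite{F17}]\label{thm:main}
  Let $s\geq0$ and $n\geq3s+2$. If $\cF\subset\binom{[n]}{3}$ and
  $\nu(\cF)\leq s$, then
  \begin{equation}\label{eq:main}
    |\cF|\leq\max\Bigl\{\binom{3s+2}{3},\,\binom n3-\binom{n-s}{3}\Bigr\}.
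  \end{equation}
\end{theorem}

Our framework is that of~\cite{F17}. From there come the induction, the
passage to $[3s+2]$, the special matching of Section~\ref{sec:prelim} and
the use of convexity at the end. The configurations that produce non-edges
in Section~\ref{sec:local} also occur there (see Sections 4, 6, 8 and 9 of
the arXiv version). Everything that we use is proved below.

The new part is the counting. In~\cite{F17} one reduces to the two values of
$n$ at which $\cA_1(n)$ overtakes $\cA_3$. One then bounds a sum over $11$
vertices, with weights depending on $n$ and $s$, by a long case analysis;
$s=2$ and $s=3$ need further arguments. We show instead that, in the main
case of the induction, the number of non-edges inside $[3s+2]$ is at least
$(s+1)/2$ times the number of pairs in $[3s+2]$ that form an edge with the
vertex $3s+3$. With this particular factor the inequality is a sum of
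inequalities for one, two and three edges of the special matching, each
having absolute constants as coefficients. The same factor is just what
convexity needs to give~\eqref{eq:main} for all $n$ at once. (A splitting
into layers, with weights depending on $n$ and $s$, is used for $k=4$
in~\cite{HHL}.)

Sections~\ref{sec:tools}--\ref{sec:prelim} contain the reductions. The three
inequalities are proved in Section~\ref{sec:local} and added up in
Section~\ref{sec:sum}.

\section{Notation, tools}\label{sec:tools}

Put $\cF(\bar1)=\{F\in\cF:1\notin F\}$. We shall use the identities
\begin{equation}\label{eq:id}
  \binom n3-\binom{n-s}{3}=\sum_{i=1}^{s}\binom{n-i}{2},\qquad
  \binom{3s+2}{3}=s\binom{3s+2}{2}.
\end{equation}

\begin{definition}
  A family of subsets of $[n]$ is \emph{stable} if replacing an element of
  a member by a smaller element outside that member always gives a member.
\end{definition}

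If $F$ belongs to a stable family and $\varphi:F\to[n]$ is an injection with
$\varphi(x)\leq x$ for all $x$, then $\varphi(F)$ belongs to it as well.
Indeed, the $j$th smallest element of $\varphi(F)$ is at most the $j$th
smallest element of $F$, so the elements can be lowered one at a time,
starting with the smallest. The next fact is standard (cf.~\cite{F87}).

\begin{fact}\label{fact:stable}
  Among the largest families $\cF\subset\binom{[n]}{3}$ with
  $\nu(\cF)\leq s$ there is a stable one.
\end{fact}

\begin{proof}
  Take such a largest family with $\sum_{F\in\cF}\sum_{x\in F}x$ minimal.
  Fix $x<y$. Replace every edge $F$ with $y\in F$, $x\notin F$ by
  $(F-\{y\})\cup\{x\}$, unless this set is already in $\cF$. The size of the
  family does not change. A matching in the resulting family has at most one
  new edge, because all new edges contain $x$. If it has one, interchanging
  $x$ and $y$ turns it into a matching of $\cF$: the new edge returns to its
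  origin, and an edge containing $y$ was left in place only because its
  image is in $\cF$. So the matching number is still at most $s$, and by
  minimality no edge was replaced.
\end{proof}

\section{The induction}\label{sec:ind}

We prove Theorem~\ref{thm:main} by induction on $s$. It is trivial for $s=0$
and for $n=3s+2$. Thus let $s\geq1$, $n\geq3s+3$, and let $\cF$ be as in
Fact~\ref{fact:stable}: stable, and of maximum size subject to
$\nu(\cF)\leq s$.

\begin{proposition}
  If $\nu(\cF(\bar1))\leq s-1$, then \eqref{eq:main} holds.
\end{proposition}

\begin{proof}
  By the induction hypothesis and~\eqref{eq:id},
  \[
  |\cF|\leq\binom{n-1}{2}
  +\max\Bigl\{\binom{3s-1}{3},\,\sum_{i=2}^{s}\binom{n-i}{2}\Bigr\}.
  \]
  If the sum attains the maximum, then $|\cF|\leq\binom n3-\binom{n-s}{3}$.
  If it does not, then $n<4s$, since $\binom{3s-1}{3}=(s-1)\binom{3s-1}{2}$.
  In that case $\binom{n-1}{2}<9s^2=\binom{3s}{2}+\binom{3s+1}{2}$, whence
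  \[
  |\cF|<\binom{3s}{3}+\binom{3s}{2}+\binom{3s+1}{2}=\binom{3s+2}{3}.\qedhere
  \]
\end{proof}

For the rest of the proof we may therefore assume that $\nu(\cF(\bar1))=s$.

\section{The special matching}\label{sec:prelim}

Put $V=[3s+2]$. Let $d>1$ be the smallest integer such that some matching of
size $s$ in $\cF$ avoids $D=\{1,d\}$. It exists and lies in $V$, because a
matching of size $s$ in $\cF(\bar1)$ cannot cover the $3s+1$ elements of
$V-\{1\}$. Map the vertices of a matching of size $s$ avoiding $D$ onto
$V-D$, preserving their order. No vertex increases, so stability gives a
partition
\[
V=D\cup F_1\cup\dots\cup F_s,\qquad
F_i=\{a_i,b_i,c_i\}\in\cF,\quad a_i<b_i<c_i.
\]
Define
\[
\cG=\Bigl\{G\in\binom V2:G\cup\{3s+3\}\in\cF\Bigr\},\qquad
\cM=\binom V3-\cF,\qquad
\cH=\cG\cup\Bigl(\cF\cap\binom V3\Bigr).
\]
The graph $\cG$ is stable. We call the triples in $\cM$ \emph{missing}.

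\begin{fact}\label{fact:size}
  $\displaystyle|\cF|\leq\binom{3s+2}{3}-|\cM|+(n-3s-2)|\cG|$.
\end{fact}

\begin{proof}
  If an edge had two or more vertices outside $V$, then by stability
  $\{1,3s+3,3s+4\}$ would be an edge, disjoint from $F_1,\dots,F_s$. So
  every edge not contained in $V$ consists of a vertex outside $V$ and a
  pair in $V$. By stability this pair is in $\cG$.
\end{proof}

\begin{fact}\label{fact:nu}
  For $R\subset[s]$, the set $D\cup\bigcup_{i\in R}F_i$ does not contain
  $|R|+1$ pairwise disjoint members of $\cH$. In particular, $D\notin\cG$.
\end{fact}

\begin{proof}
  Otherwise add the edges $F_i$, $i\notin R$, to get $s+1$ pairwise disjoint
  members of $\cH$. If $p$ of them are pairs, then exactly $p$ vertices of
  $[3s+3]$ are uncovered. Give one of these vertices to each pair. By
  stability the result is a matching of size $s+1$ in $\cF$, a
  contradiction.
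\end{proof}

\begin{fact}\label{fact:seed}
  $\{1,d,b_i\}\in\cF$ for every $i\in[s]$.
\end{fact}

\begin{proof}
  If $d<b_i$, lower $a_i,b_i,c_i$ to $1,d,b_i$, respectively. If $b_i<d$,
  then by the choice of $d$ every matching of size $s$ in $\cF$ meets
  $\{1,b_i\}$. Hence $\cF\cup\{\{1,d,b_i\}\}$ has matching number at most
  $s$, and the triple is in $\cF$ because $|\cF|$ is maximum.
\end{proof}

\begin{definition}
  The \emph{support} of a set $H\subset V$ is
  $\{i\in[s]:H\cap F_i\neq\emptyset\}$. For distinct $i,j,\ell\in[s]$, let
  $g_i$ and $g_{ij}$ count the members of $\cG$ with support $\{i\}$ and
  $\{i,j\}$, respectively. Let $m_i$, $m_{ij}$ and $m_{ij\ell}$ count the
  missing triples with support $\{i\}$, $\{i,j\}$ and $\{i,j,\ell\}$,
  respectively.
\end{definition}

No triple has empty support, and neither has a member of $\cG$, since
$D\notin\cG$. Thus
\begin{equation}\label{eq:split}
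  |\cG|=\sum_ig_i+\sum_{i<j}g_{ij},\qquad
  |\cM|=\sum_im_i+\sum_{i<j}m_{ij}+\sum_{i<j<\ell}m_{ij\ell}.
\end{equation}

\section{One, two and three edges}\label{sec:local}

In the three propositions below we apply Fact~\ref{fact:nu} with $R=\{i\}$,
$R=\{i,j\}$ and $R=\{i,j,\ell\}$, respectively.

\begin{proposition}\label{prop:one}
  $g_i\leq3$ and $m_i\geq g_i$.
\end{proposition}

\begin{proof}
  The $5$-set $D\cup F_i$ contains no two disjoint members of $\cH$. So the
  complement in it of a pair counted by $g_i$ is a triple counted by $m_i$,
  and $m_i\geq g_i$.

  No member of $\cG$ contains $d$, for then $D\in\cG$ by stability. Neither
  $\{a_i,c_i\}$ nor $\{b_i,c_i\}$ is in $\cG$, for then the disjoint pairs
  $\{a_i,c_i\}$ and $\{1,b_i\}$ would both be in $\cG$. This leaves
  $\{1,a_i\}$, $\{1,b_i\}$, $\{1,c_i\}$ and $\{a_i,b_i\}$, of which the last
  two are disjoint. Hence $g_i\leq3$.
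\end{proof}

\begin{proposition}\label{prop:two}
  $g_{ij}\leq4$ and $2m_{ij}\geq3g_{ij}+g_i+g_j$.
\end{proposition}

As $g_i+g_j\leq6$, the right-hand side is at most $12$ when $g_{ij}\leq2$
and at most $18$ when $g_{ij}\leq4$. So the proposition follows from the
next two claims.

\begin{claim}
  If $g_{ij}+g_i+g_j>0$, then $m_{ij}\geq6$.
\end{claim}

\begin{proof}
  Some member of $\cG$ meets $F_i$ or $F_j$, say $F_i$. By stability
  $\{1,a_i\}\in\cG$. Therefore the $6$-set $\{d,b_i,c_i\}\cup F_j$ cannot be
  split into two edges. Consider its six splittings in which one part is
  $\{d,x,y\}$ with $x\in\{b_i,c_i\}$ and $y\in F_j$. The twelve parts are
  distinct and have support $\{i,j\}$, and in each splitting at least one
  part is missing.
\end{proof}

\begin{claim}
  If $g_{ij}\geq3$, then $g_{ij}\leq4$ and $m_{ij}\geq9$.
\end{claim}

\begin{proof}
  There are two cases.

  (a) \emph{Some pair counted by $g_{ij}$ contains $c_i$ or $c_j$, say
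  $c_j$.} By stability $\{a_i,c_j\}$ and $\{1,b_j\}$ are in $\cG$. So
  $\{d,b_i,c_i,a_j\}$ contains no member of $\cH$. By stability the same is
  true of $\{d,b_i,c_i,y\}$ for every $y\in F_j$. Thus every pair counted by
  $g_{ij}$ contains $a_i$, which gives $g_{ij}\leq3$. Moreover, the nine
  triples made of two of $d,b_i,c_i$ and one vertex of $F_j$ are missing,
  and they have support $\{i,j\}$.

  (b) \emph{Every pair counted by $g_{ij}$ joins $\{a_i,b_i\}$ to
  $\{a_j,b_j\}$.} Then $g_{ij}\leq4$. Both $\{a_i,b_j\}$ and $\{b_i,a_j\}$
  are in $\cG$, since otherwise $\{b_i,b_j\}\notin\cG$ too and
  $g_{ij}\leq2$. So $\{1,d,c_i,c_j\}$ contains no edge. By stability every
  triple in $V$ containing two of $d,c_i,c_j$ is missing. Ten of these have
  support $\{i,j\}$, namely the six triples $\{c_i,c_j,x\}$ with
  $x\in\{1,d,a_i,b_i,a_j,b_j\}$, together with $\{d,c_i,a_j\}$,
  $\{d,c_i,b_j\}$, $\{d,c_j,a_i\}$ and $\{d,c_j,b_i\}$.
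\end{proof}

\begin{proposition}\label{prop:three}
  $2m_{ij\ell}\geq g_{ij}+g_{i\ell}+g_{j\ell}$.
\end{proposition}

\begin{proof}
  Denote the right-hand side by $\sigma$. We may assume that $\sigma>0$, say
  $g_{ij}>0$. Then $\{a_i,a_j\}\in\cG$ by stability, and
  $\{1,d,b_\ell\}\in\cF$ by Fact~\ref{fact:seed}. Hence the remaining
  vertices
  \[
  Y=\{b_i,c_i\}\cup\{b_j,c_j\}\cup\{a_\ell,c_\ell\}
  \]
  cannot be split into two edges. The eight triples in $Y$ with support
  $\{i,j,\ell\}$ form four complementary pairs, so at least four of them are
  missing. This settles the case $\sigma\leq8$.

  Let $\sigma>8$. Each of the three summands is at most $4$, so
  $g_{i\ell}>0$. Interchanging the roles of $j$ and $\ell$, we see that
  $\{b_i,c_i\}\cup\{a_j,c_j\}\cup\{b_\ell,c_\ell\}$ cannot be split into two
  edges either. So each of its two splittings
  \[
  \{b_i,a_j,c_\ell\}\cup\{c_i,c_j,b_\ell\},\qquad
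  \{c_i,a_j,c_\ell\}\cup\{b_i,c_j,b_\ell\}
  \]
  has a missing part. All four parts contain $a_j$ or $b_\ell$, so none of
  them lies in $Y$. Consequently $m_{ij\ell}\geq6$, while $\sigma\leq12$.
\end{proof}

\section{Adding up}\label{sec:sum}

\begin{lemma}\label{lem:key}
  $|\cG|\leq s(2s+1)$ and $\displaystyle|\cM|\geq\frac{s+1}{2}\,|\cG|$.
\end{lemma}

\begin{proof}
  Put $\gamma_1=\sum_ig_i$ and $\gamma_2=\sum_{i<j}g_{ij}$.
  By~\eqref{eq:split} and Propositions~\ref{prop:one} and~\ref{prop:two},
  \[
  |\cG|=\gamma_1+\gamma_2\leq3s+4\binom s2=s(2s+1).
  \]
  Every element of $[s]$ lies in $s-1$ two-element subsets of $[s]$, and
  every two-element subset lies in $s-2$ three-element subsets. Summing
  Propositions~\ref{prop:one}, \ref{prop:two} and~\ref{prop:three} over all
  choices of the indices therefore gives
  \[
  2|\cM|\geq2\gamma_1+\bigl(3\gamma_2+(s-1)\gamma_1\bigr)+(s-2)\gamma_2
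  =(s+1)(\gamma_1+\gamma_2).
  \]
  This is valid for $s=1$ too, where $\gamma_2=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
  Set $t=n-(3s+2)-\frac{s+1}{2}$. Fact~\ref{fact:size} and
  Lemma~\ref{lem:key} yield
  \[
  |\cF|\leq\binom{3s+2}{3}+t\,|\cG|.
  \]
  If $t\leq0$, then $|\cF|\leq\binom{3s+2}{3}$. Let $t>0$. The numbers
  $n-1,\dots,n-s$ have average $3s+2+t$. By~\eqref{eq:id} and the convexity
  of $\binom x2=x(x-1)/2$,
  \[
  \begin{split}
    \binom n3-\binom{n-s}{3}&\geq s\binom{3s+2+t}{2}
    =\binom{3s+2}{3}+ts\Bigl(3s+\frac{3+t}{2}\Bigr)\\
    &\geq\binom{3s+2}{3}+ts(2s+1)\geq|\cF|.
  \end{split}
  \]
  In both cases \eqref{eq:main} holds.
\end{proof}

\end{document}
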